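\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathfrak M}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\numberwithin{equation}{section}

\begin{document}

\title{On signed dissections of a polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the uniform measure on a polytope, convex or not,
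is an integer combination of uniform measures on simplices spanned by its
vertices. Gravin, Pasechnik, Shapiro and Shapiro obtained this with real
coefficients under a non-degeneracy assumption, and Akopyan, B\'ar\'any and
Robins obtained it in general. Our proof uses polarity, which reduces the
statement to the fact that every function of finitely many $0/1$ variables is a
polynomial. The rationality of the moment generating function and the solution
of the inverse moment problem follow in a few lines.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This note is motivated by the central result of N.~Gravin, D.~Pasechnik,
B.~Shapiro and M.~Shapiro \cite[Theorem~9]{GPSS}. A non-convex polytope in
$\R^d$ may have no triangulation on its own vertices \cite{Sch}. They showed
that it is nevertheless a linear combination of simplices on these vertices,
provided that no $d+2$ of them lie in a hyperplane, and conjectured that the
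proviso is unnecessary. Their proof combines the Fantappi\`e transformation, a
spanning theorem for products of linear forms, and singular measures on
degenerate simplices.

Two proofs of the conjecture are known. One, outlined in
\cite[Section~5.1]{GPSS}, relies on the theory of rational functions with poles
on hyperplanes due to M.~Brion and M.~Vergne \cite{BV}. The other, the simplest
we know of, is due to A.~Akopyan, I.~B\'ar\'any and S.~Robins
\cite[Theorem~1]{ABR}, who attribute a version with a larger vertex set to
A.~Gaifullin \cite{Ga}. It is elementary and gives integer coefficients. It
extends tangent cones and vertices to piecewise constant functions, introduces
signed sections by hyperplanes, and shows that a section has no new vertices and
that a non-zero function has some vertex. It then rebuilds a function from
signed pyramids over its sections and inducts on the dimension.

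The proof below needs none of these constructions, and never examines the faces
or tangent cones of the non-convex polytope. Polarity turns the polytope into a
function of a half-space. Any dissection shows that this function can change
only when the boundary of the half-space passes through a vertex of that
dissection. Hence it depends only on which vertices \emph{of the polytope} the
half-space contains. It is therefore a polynomial in the corresponding $0/1$
variables, and polarity turns each monomial back into a convex hull of vertices.

The tools are classical: the Euler characteristic \cite{Ha}, the fact that
polarity preserves linear relations \cite{La}, \cite[Chapter~IV]{Ba}, the
Heaviside functions of an arrangement \cite{VG}, and half-open decompositions,
see e.g.\ \cite{KV}. Polarity was applied to signed decompositions by
P.~Filliman and G.~Kuperberg \cite{Fi,Ku}. What we believe to be new is its use
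for removing superfluous vertices. The whole proof is in Section~\ref{s2}.

\begin{notation}
We write $[X]$ for the indicator function of a set $X$. For $X\subset\R^d$ we
write $\mu_X=[X]\,dx$ for its \emph{standard measure}. A finite set is
\emph{spanning} if it lies in no affine hyperplane. The letter $T$ always
denotes a non-empty finite subset of $\R^d$. For $v\in\R^d$ and an affine
function $a\colon\R^d\to\R$, put
\[
h_v(a)=\begin{cases}1,& a(v)\ge0,\\ 0,& a(v)<0,\end{cases}
\qquad\qquad h_T=\prod_{v\in T}h_v .
\]
Thus $h_T$ is the indicator of the convex polyhedron
$T^*=\{a: a\ge0\text{ on }T\}$ in the $(d+1)$-dimensional space of affine
functions.
\end{notation}

\subsection*{Results on convex polytopes}
For a finite set $A\subset\R^d$, let $Z(A)$ be the group of integer combinations
of the functions $[\conv T]$ with $T\subseteq A$. Hulls of all dimensions are
allowed, and functions are compared at every point.

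\begin{proposition}\label{pr:cap}
For any finite sets $A,B\subset\R^d$, one has $Z(A)\cap Z(B)=Z(A\cap B)$.
\end{proposition}

We shall also use the textbook fact that a \emph{convex} polytope has a
triangulation without new vertices \cite[Theorem~3.1]{BR}.

\subsection*{Results on non-convex polytopes}
The following notions are those of \cite{GPSS}.

\begin{definition}
A \emph{generalized polytope} $\cP\subset\R^d$ is a finite union of convex
$d$-dimensional polytopes. A \emph{dissection} $\cD$ of $\cP$ is a finite family
of $d$-simplices with disjoint interiors and with union $\cP$. Let $\V(\cD)$ be
the set of vertices of these simplices. The set of \emph{vertices} of $\cP$ is
$\V(\cP)=\bigcap_\cD\V(\cD)$, the intersection being over all dissections.
\end{definition}

Dissections exist: cut $\cP$ by the facet hyperplanes of its convex pieces and
triangulate the cells. For a finite spanning set $S$, let $\M(S)$ be the real
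span of the measures $\mu_\cP$ with $\V(\cP)\subseteq S$. Let $\M^\Delta(S)$ be
the subspace spanned by the standard measures of $d$-simplices with vertices in
$S$.

\begin{theorem}\label{th:main}
For every generalized polytope $\cP\subset\R^d$ there are integers $c_\Delta$
such that
\[
\mu_\cP=\sum_\Delta c_\Delta\,\mu_\Delta ,
\]
where $\Delta$ runs over the $d$-simplices with vertices in $\V(\cP)$. In
particular, $\M(S)=\M^\Delta(S)$ for every finite spanning set $S$.
\end{theorem}

This contains Theorem~9 and Conjecture~7 of \cite{GPSS}. The same proof gives
the version with algebraic vertices in \cite{ABR}, see Remark~\ref{rem:alg}.

\subsection*{Results on moments}
Let $\mu$ be a compactly supported signed measure and $\rho$ a homogeneous
polynomial of degree $\delta$. The \emph{normalized moment generating function}
is
\[
F^\rho_\mu(u)=\sum_{I=(i_1,\dots,i_d)\ge0}
\frac{(|I|+d+\delta)!}{i_1!\cdots i_d!}\,u^I\int x^I\rho(x)\,d\mu(x).
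\]
We omit $\rho$ when $\rho=1$, write $F^\rho_\cP$ when $\mu=\mu_\cP$, and set
$l_v=1-\lan v,u\ran$ and $\Phi_S=\prod_{v\in S}l_v$. The other principal results
of \cite{GPSS} (Proposition~6 and Theorems~2 and~13 there) follow quickly.

\begin{corollary}\label{cor:rat}
Let $\cP$ be a generalized polytope.
\begin{enumerate}[(i)]
\item The function $F^\rho_\cP$ is rational, and its denominator divides
$\Phi_{\V(\cP)}^{\,\delta+1}$.
\item If $\cP$ is convex and simple, with edge vectors $w_1(v),\dots,w_d(v)$
issuing from the vertex $v$, then for each $k=0,\dots,d$,
\[
F_\cP(u)=(-1)^d\sum_{v\in\V(\cP)}
\frac{|\det(w_1(v),\dots,w_d(v))|}{\prod_{j}\lan w_j(v),u\ran}\cdot
\frac{\lan v,u\ran^k}{1-\lan v,u\ran}.
\]
\end{enumerate}
\end{corollary}

\begin{remark}
The exponent in (i) is printed as $\delta$ in \cite{GPSS}. It has to be
$\delta+1$, since $\cP=[0,1]$ and $\rho=x^\delta$ give
$F^\rho_\cP=\delta!\,(1-u)^{-\delta-1}$.
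\end{remark}

\begin{corollary}\label{cor:inv}
Let $S$ be a spanning set of $N$ points. Then $\mu\mapsto\Phi_SF_\mu$ embeds
$\M(S)$ in the space of polynomials of degree at most $N-d-1$, and each
$\mu\in\M(S)$ is determined by its moments of order at most $N-d-1$. If every
$d+1$ points of $S$ are spanning, this map is bijective, with inverse given by
\eqref{eq:inv}.
\end{corollary}

We close the introduction with an example showing how a superfluous vertex
disappears.

\begin{example}
Let $\cP$ be the non-convex quadrilateral with consecutive vertices $p=(0,4)$,
$q=(0,0)$, $m=(1,1)$, $r=(4,0)$. Extend the side $qm$ until it meets $pr$ at
$s=(2,2)$. Denoting a convex hull by the list of its vertices, we get
$[\cP]=[pqs]+[msr]-[ms]$. Replacing each $[\conv T]$ by $h_T$ gives
\[
g=h_s\,(h_ph_q+h_mh_r-h_m).
\]
If $a$ vanishes at $s$ and at none of the other four points, then $h_r=1-h_p$
and $h_m=h_q$ at $a$, so the bracket is zero. Thus $g$ does not jump when $h_s$
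does, and it is a function of $h_p,h_q,h_m,h_r$ alone. One finds
$g=h_ph_m(h_q+h_r-1)$, which translates back into $[\cP]=[pqm]+[pmr]-[pm]$.
\end{example}

\section{Proving results on polytopes}\label{s2}

The first two lemmas are classical \cite{Ha,La}, and we include their proofs for
completeness. In both, sums are finite and coefficients are real.

\begin{lemma}[Euler characteristic]\label{lm:euler}
If closed convex polyhedra $K_i\subseteq\R^n$ satisfy $\sum c_i[K_i]=0$, then
$\sum_{K_i\ne\emptyset}c_i=0$.
\end{lemma}

\begin{proof}
Intersecting with a large cube, assume that the $K_i$ are compact. The case
$n=0$ is trivial. By induction, the sum $\sigma(t)$ of the $c_i$ over those
$K_i$ which meet $\{x_n=t\}$ is zero. For small $\eps>0$, the difference
$\sigma(t)-\sigma(t+\eps)$ is the sum over those $K_i$ on which $x_n$ has
maximum $t$. Now add over all these maxima.
\end{proof}

\begin{lemma}[Polarity]\label{lm:polar}
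One has $\sum c_T[\conv T]=0$ if and only if $\sum c_Th_T=0$.
\end{lemma}

\begin{proof}
The sets $\conv T$ and $T^*$ are non-empty, so either relation implies
$\sum c_T=0$ by Lemma~\ref{lm:euler}.

Assume the first relation and fix $a$. For small $\eps>0$, the set
$\{x:a(x)\le-\eps\}$ meets $\conv T$ exactly when $h_T(a)=0$. Intersecting with
this set and applying Lemma~\ref{lm:euler}, we get $\sum c_T(1-h_T(a))=0$, as
required.

Assume the second relation and fix $x$. By separation, the hyperplane
$\{a:a(x)=-1\}$ meets $T^*$ exactly when $x\notin\conv T$. In the same way we
get $\sum c_T(1-[\conv T](x))=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cap}]
The inclusion $\supseteq$ is obvious. For the other one, let
\[
f=\sum_{T\subseteq A}\alpha_T[\conv T]=\sum_{T\subseteq B}\beta_T[\conv T].
\]
By Lemma~\ref{lm:polar}, the sums $\sum\alpha_Th_T$ and $\sum\beta_Th_T$ are one
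and the same integer-valued function $g$.

We claim that $g(a)=g(b)$ whenever $h_v(a)=h_v(b)$ for all $v\in A\cap B$.
Adding a small positive constant, we may assume that $a$ and $b$ have no zeros
in $A\cup B$. Perturbing $b$, we may also assume that the ratios $b(v)/a(v)$,
$v\in A\cup B$, are distinct. Then, along the segment from $a$ to $b$, the
values $h_v$ with $v\in A\cup B$ change one at a time, and those with
$v\in A\cap B$ do not change. Each $h_v$ that changes is thus absent from one of
the two expressions for $g$. Hence $g$ is constant on the segment, proving the
claim.

So $g$ is a function of the $0/1$ variables $h_v$, $v\in A\cap B$. Let $g_U$ be
its value when exactly those with $v\in U$ equal $1$, and put $g_U=0$ if this
never happens. Taking $a\equiv-1$ shows that $g_\emptyset=0$. Therefore
\begin{equation}\label{eq:bool}
g=\sum_{\emptyset\ne U\subseteq A\cap B}g_U\prod_{v\in U}h_v
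\prod_{v\in(A\cap B)\setminus U}(1-h_v)=\sum_{T\subseteq A\cap B}c_Th_T
\end{equation}
with integers $c_T$. By Lemma~\ref{lm:polar} again,
$f=\sum c_T[\conv T]\in Z(A\cap B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first adjust $[\cP]$ on the boundary so that every dissection becomes an
exact partition. Let $\gamma(\eps)=(\eps,\eps^2,\dots,\eps^d)$ and
\[
[X]^+(x)=\lim_{\eps\downarrow0}\,[X](x+\gamma(\eps)).
\]
If $\lambda$ is a barycentric coordinate of a $d$-simplex $\Delta$, then
$\lambda(x+\gamma(\eps))-\lambda(x)$ is a non-zero polynomial in $\eps$ which
does not depend on $x$. So $x+\gamma(\eps)\notin\partial\Delta$ for small
$\eps>0$, and $[\Delta]^+$ is the indicator of $\Delta$ with certain facets
removed. By inclusion--exclusion, it is a signed sum of indicators of faces of
$\Delta$. Consequently, for every dissection $\cD$ of $\cP$,
\[
[\cP]^+=\sum_{\Delta\in\cD}[\Delta]^+\in Z(\V(\cD)),
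\]
and $[\cP]^+=[\cP]$ almost everywhere.

Take a set $A$ of the smallest size with $[\cP]^+\in Z(A)$. By
Proposition~\ref{pr:cap}, $A\subseteq\V(\cD)$ for every $\cD$, that is,
$A\subseteq\V(\cP)$. Hence $\mu_\cP$ is an integer combination of the measures
$\mu_{\conv T}$ with $T\subseteq\V(\cP)$. Those with non-spanning $T$ vanish. It
remains to triangulate the other hulls without new vertices.
\end{proof}

\section{Moments and the inverse moment problem}\label{s3}

For small $u$, the binomial series and differentiation under the integral sign
give
\begin{equation}\label{eq:int}
F^\rho_\mu(u)=(d+\delta)!\int\frac{\rho(x)\,d\mu(x)}{(1-\lan x,u\ran)^{d+\delta+1}}
=\rho\Bigl(\frac{\partial}{\partial u}\Bigr)F_\mu(u).
\end{equation}
Let $\Delta$ be a simplex with vertices $v_0,\dots,v_d$ and barycentric
coordinates $\lambda_0,\dots,\lambda_d$. The substitution $s_i=t\lambda_i(x)$
has $t^d\,dt\,dx=d!\Vol(\Delta)\,ds$. It yields the well-known formula
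(cf.\ \cite{BBDKV} and \cite[Corollary~3]{GPSS})
\begin{equation}\label{eq:simplex}
\begin{split}
F_\Delta(u)&=\int_\Delta\int_0^\infty t^de^{-t(1-\lan x,u\ran)}\,dt\,dx\\
&=d!\Vol(\Delta)\prod_{i=0}^d\int_0^\infty e^{-s_il_{v_i}}\,ds_i
=\frac{d!\Vol(\Delta)}{l_{v_0}\cdots l_{v_d}}.
\end{split}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:rat}]
By Theorem~\ref{th:main} and \eqref{eq:simplex}, $\Phi_{\V(\cP)}F_\cP$ is a
polynomial. Each differentiation in \eqref{eq:int} raises the exponent of the
denominator by at most one, which proves (i).

For (ii), fix a generic $u$ and put $G(z)=z^{-d-1}F_\cP(u/z)$. In any
dissection, a simplex $\Delta$ contributes
$d!\Vol(\Delta)/\prod_i(z-\lan v_i,u\ran)$ to $G$. A triangulation without new
vertices shows that $z^kG(z)$ vanishes at infinity and has only simple poles,
located at points $\lan v,u\ran$ with $v\in\V(\cP)$. To find the residue of $G$
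at $\lan v,u\ran$, cut off the small simplex with vertices $v$ and
$v+\eps w_j(v)$, and triangulate the rest of $\cP$. Only the small simplex has
$v$ as a vertex, so the residue is
\[
(-1)^d\,\frac{|\det(w_1(v),\dots,w_d(v))|}{\prod_j\lan w_j(v),u\ran}.
\]
Now expand $z^kG(z)$ in partial fractions and set $z=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inv}]
By Theorem~\ref{th:main} and \eqref{eq:simplex}, $Q=\Phi_SF_\mu$ is a polynomial
of degree at most $N-d-1$. It is therefore determined by the moments up to that
order. In turn $Q$ determines all moments, and hence $\mu$, by the Weierstrass
approximation theorem.

For the last assertion we use the evaluation argument of
\cite[Section~3]{GPSS}. Homogenize, so that $l_v=u_0-\lan v,u\ran$ and $Q$ is an
arbitrary form of degree $N-d-1$ in $d+1$ variables. Fix $p\in S$. For each
$d$-subset $J\subseteq S\setminus\{p\}$, let $\xi_J\ne0$ be a common zero of the
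$l_v$ with $v\in J$, and put
\[
\Delta_J=\conv(J\cup\{p\}),\qquad \pi_J=\prod_{v\in S\setminus(J\cup\{p\})}l_v .
\]
Any $d+1$ of the forms $l_v$ are independent, so $\pi_J(\xi_{J'})\ne0$ exactly
when $J=J'$. Thus the $\pi_J$ are independent. Their number $\binom{N-1}{d}$ is
the dimension of the space of forms of degree $N-d-1$, whence
$Q=\sum_J\pi_J\,Q(\xi_J)/\pi_J(\xi_J)$. By \eqref{eq:simplex}, $Q$ is the image
of
\begin{equation}\label{eq:inv}
\mu=\sum_J\frac{Q(\xi_J)}{\pi_J(\xi_J)}\cdot
\frac{\mu_{\Delta_J}}{d!\Vol(\Delta_J)},
\end{equation}
which belongs to $\M(S)$.
\end{proof}

\section{Remarks and open problems}\label{s4}

\begin{remark}
We proved that $[\cP]^+\in Z(\V(\cP))$, an identity valid at every point. Here
$[\cP]^+$ cannot be replaced by $[\cP]$. Let $\cP$ be the union of two
tetrahedra meeting in a single point $x$, interior to an edge of each, and let
$W\supseteq\V(\cP)$ be the set of their eight vertices. If $[\cP]$ belonged to
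$Z(W)$, so would $[\{x\}]$, contrary to Proposition~\ref{pr:cap}.
\end{remark}

\begin{remark}\label{rem:alg}
The set $A$ in the proof of Theorem~\ref{th:main} is optimal even among real
decompositions. Suppose that $\mu_\cP=\sum r_i\mu_{\Delta_i}$ for some
$d$-simplices $\Delta_i$ and $r_i\in\R$. The two densities agree off finitely
many hyperplanes, so $[\cP]^+=\sum r_i[\Delta_i]^+$. The proof of
Proposition~\ref{pr:cap} does not need the $\beta_T$ to be integers. Hence each
point of $A$ is a vertex of some $\Delta_i$.

It follows that $A$ consists of \emph{algebraic vertices} in the sense of
\cite{ABR}. At any other point $v$, the tangent cone of $\cP$ is almost
everywhere a real combination of convex polyhedral cones containing lines
through $v$. Intersect these cones with a small cube centred at $v$, triangulate
them without new vertices, and dissect the rest of $\cP$. This decomposition
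avoids $v$, so $v\notin A$. Thus we also recover the decomposition of
\cite[Theorem~1]{ABR}.
\end{remark}

The coefficients in \eqref{eq:bool} are the alternating sums
$c_T=\sum_{U\subseteq T}(-1)^{|T\setminus U|}g_U$, and we have no useful bound
on them. In particular, our proof does not decide the following question.

\begin{problem}[{\cite[Conjecture~8]{GPSS}}]
Can the integers $c_\Delta$ in Theorem~\ref{th:main} always be chosen in
$\{-1,0,1\}$?
\end{problem}

\end{document}
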